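\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Gromov--Witten invariants of the quintic modulo $p$]{Gromov--Witten invariants of the quintic threefold in arithmetic progressions modulo $p$}
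\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_{0,d}$ be the genus zero Gromov--Witten invariants of the quintic threefold. We show that the coefficients of the Yukawa coupling
\[
K(q)=5+\sum_{d\geq1}d^3N_{0,d}\,q^d=5+2875q+4876875q^2+\cdots
\]
do not vanish modulo any prime $p\geq7$ on any arithmetic progression. In fact, the restriction of $K$ to each progression is transcendental over $\F_p(q)$. For degrees prime to $p$, we obtain the corresponding result in every genus and for the mirror map.
\end{abstract}

\maketitle

\section{Introduction}

Many $q$-series have coefficients which vanish modulo a prime along a whole arithmetic progression. A simple instance is the Eisenstein series
\[
E_4(q)=1+240\sum_{d\geq1}\frac{d^3q^d}{1-q^d}=1+240\sum_{n\geq1}\sigma_3(n)q^n,
\]
for which
\begin{equation}\label{e4}
\sigma_3(7n+3)\equiv0\pmod 7.
\end{equation}
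A statement of this kind is called a linear congruence. By work of Serre \cite{Serre}, a holomorphic modular form of integral weight with integer coefficients has linear congruences to every modulus. It is harder to show that a given series has none. The model result is Radu's proof \cite{Radu} of Subbarao's conjecture, which rules them out for the partition function modulo $2$, and also modulo $3$. Both results depend on the modular group.

Mirror symmetry supplies series which have the shape of $E_4$ but are not modular forms. The best known is attached to the quintic threefold. Let $\vartheta=z\,d/dz$ and
\[
\cL=\vartheta^4-5z(5\vartheta+1)(5\vartheta+2)(5\vartheta+3)(5\vartheta+4).
\]
This operator annihilates $y$ and $y\log q$, where
\[
y=\sum_{n\geq0}\frac{(5n)!}{n!^5}z^n,\qquad q=z+770z^2+1014275z^3+\cdots.
\]
The inverse series $z(q)$ is the mirror map, and we use it to expand functions of $z$ in powers of $q$. Put $w=\vartheta q/q$, and define the Yukawa coupling by
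\begin{equation}\label{Kdef}
K(q)=\sum_{d\geq0}c(d)q^d:=\frac{5}{(1-5^5z)\,y^2w^3}.
\end{equation}
Let $N_{g,d}$ be the Gromov--Witten invariant of genus $g$ and degree $d$ of a smooth quintic in $\mathbb P^4$. The mirror theorem, predicted by Candelas, de la Ossa, Green and Parkes \cite{COGP} and proved by Givental \cite{Givental} and by Lian, Liu and Yau \cite{LLY}, states that
\begin{equation}\label{mirror}
K(q)=5+\sum_{d\geq1}d^3N_{0,d}\,q^d=5+\sum_{d\geq1}n_d\frac{d^3q^d}{1-q^d}.
\end{equation}
The instanton numbers $n_1=2875$, $n_2=609250,\dots$ defined by the second equality are virtual counts of rational curves. They are integers by a theorem of Ionel and Parker \cite{IP}, and Beukers and Vlasenko \cite{BV} gave an arithmetic proof that they are $p$-integral for $p\geq7$.

These numbers do satisfy some congruences. Confirming part of a conjecture of Clemens, Lian and Yau \cite{LY} deduced from \eqref{mirror} and integrality that $5^3\mid n_d$ when $5\nmid d$. Thus $c(d)\equiv0\pmod{125}$ for all $d\geq1$. Gr\"unberg and Moree \cite{GM} later recorded further congruences for the $n_d$ on the basis of numerical data. This raises the question of which primes admit an analogue of \eqref{e4} for $K$. We know of no earlier answer for any prime $p\geq7$. We answer it for all of them.

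\begin{theorem}\label{thm1}
Let $p\geq7$ be prime, and let $m\geq1$ and $t$ be integers. Then
\[
\sum c(mn+t)q^n\not\equiv0\pmod p.
\]
Moreover, the reduction of this series is transcendental over $\F_p(q)$.
\end{theorem}

In particular, $c(mn+t)$ is not eventually periodic modulo $p$, and every progression contains infinitely many $d$ with $\ord_p N_{0,d}=-3\ord_p d$.

In higher genus the invariants need not be $p$-integral, even when $p\nmid d$. We therefore normalize them by
\[
v_{g,p}=\inf\{\ord_pN_{g,d}:\ p\nmid d\}.
\]

\begin{theorem}\label{thm2}
Let $g\geq1$ and let $p\geq7$ be prime. Then $v_{g,p}$ is finite. If $m\geq1$ and $p\nmid(m,t)$, then the reduction modulo $p$ of
\[
p^{-v_{g,p}}\sum_{\substack{d\equiv t\ (m)\\ p\nmid d}}N_{g,d}\,q^d
\]
is transcendental over $\F_p(q)$.
\end{theorem}

This is a case of a result for the series which play the role of quasimodular forms for the quintic. Let
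\[
\cR=\Q\left[z,\ \frac1z,\ \frac1{1-5^5z},\ \frac{\vartheta w}{w},\ \frac{\vartheta y}{y},\ \frac{\vartheta^2y}{y},\ \frac{\vartheta^3y}{y}\right].
\]

\begin{theorem}\label{thm3}
Let $p\geq7$ be prime, and let $f=\sum a(n)q^n$ belong to $y^iw^j\cR$ for some $i,j\in\Z$. Suppose that $a(n)\neq0$ for some $n$ prime to $p$. Then $v=\inf\{\ord_pa(n):p\nmid n\}$ is finite. If $m\geq1$ and $p\nmid(m,t)$, then the reduction modulo $p$ of
\[
p^{-v}\sum_{\substack{n\equiv t\ (m)\\ p\nmid n}}a(n)q^n
\]
is transcendental over $\F_p(q)$.
\end{theorem}

For the instanton numbers themselves, the proof gives the following.

\begin{corollary}\label{cor}
Let $p\geq7$ be prime and let $m$ be a positive integer prime to $p$. Then there are infinitely many multiples $d$ of $m$ for which $p\nmid d\,n_d$.
\end{corollary}

\begin{remark}
The prime $5$ has to be excluded from Theorem~\ref{thm1}, by the congruence of Lian and Yau. We do not treat the primes $2$ and $3$, and we do not prove Corollary~\ref{cor} for general progressions.
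\end{remark}

\begin{example}
Theorem~\ref{thm3} applies with $v=0$ to the mirror map and to its reciprocal,
\[
z(q)=q-770q^2+171525q^3+\cdots,\qquad \frac1{z(q)}=\frac1q+770+421375q+\cdots.
\]
So for $p\geq7$ neither series has a linear congruence modulo $p$ on a progression with $p\nmid(m,t)$.
\end{example}

\begin{example}
We have $N_{1,1}=2875/12$, and \eqref{zinger} below shows that $dN_{1,d}$ is $p$-integral for $p\geq7$. Hence $v_{1,p}=0$ for $p\geq7$, $p\neq23$. For such $p$, every progression with $p\nmid(m,t)$ contains infinitely many $d$ for which $N_{1,d}$ is a $p$-adic unit.
\end{example}

As in Radu's argument \cite{Radu}, a congruence on one progression spreads to an orbit of progressions. Here the orbits come from a Galois character with values in $\Z_p^\times$. For modular forms of level one the corresponding character takes only square values, which leaves room for \eqref{e4}. For the quintic we show that it is surjective, by a local computation modeled on Igusa's theorem \cite{Igusa}, \cite[\S4.3]{Katz}. The part of $m$ which is prime to $p$ is handled by algebraic independence. For this we adapt the method of Ax \cite{Ax} (see Kowalski \cite{Kowalski} for other versions in characteristic $p$) and apply a theorem of Tsuzuki \cite{Tsuzuki}.

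Section~2 collects the facts which we need about the mirror family and about $F$-isocrystals. Theorem~\ref{thm1} is proved in Section~3, Theorems~\ref{thm2} and~\ref{thm3} in Section~4, and Corollary~\ref{cor} in Section~5.

\section{Preliminaries}

Fix a prime $p\geq7$. Let $k=\overline\F_p$, let $W$ be its ring of Witt vectors, and write $[\zeta]$ for the Teichm\"uller lift of $\zeta\in k$. We have $q\in z+z^2\Z_p[[z]]$ (see \cite{BV}). So $W((z))=W((q))$, and $y$, $w$, $K$ are units of $\Z_p[[q]]$. Put $\theta=q\,d/dq=w^{-1}\vartheta$. For a series $f=\sum a(n)q^n$ we write
\[
f_{t,m}=\sum_{n\equiv t\ (m)}a(n)q^n.
\]

With $P=1-5^5z$ and $Q=-1250z$, expanding gives
\begin{equation}\label{selfadj}
\cL=\vartheta^2P\vartheta^2+\vartheta Q\vartheta-120z.
\end{equation}
In the coordinate $q$ the operator has the standard normal form \cite[Chapter~5]{CK}
\begin{equation}\label{normal}
\cL\circ y=\frac{5w}{y}\,\theta^2K^{-1}\theta^2.
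\end{equation}
We record the expansions
\begin{equation}\label{yw}
y=1+120z+113400z^2+\cdots,\qquad w=1+770z+1435650z^2+\cdots.
\end{equation}
Since $c(d)=\sum_{e\mid d}e^3n_e$ for $d\geq1$, we have
\begin{equation}\label{cpd}
c(p^jd)\equiv c(p^{j-1}d)\pmod{p^{3j}}\qquad(j\geq1).
\end{equation}

\begin{lemma}\label{consec}
There is a $d\in\{1,2,3\}$ with $p\nmid c(d)c(d+1)$.
\end{lemma}

\begin{proof}
We have $c(1)=5^3\cdot23$ and $c(2)=3^3\cdot5^4\cdot17^2$. The number $c(3)=8564575000$ is prime to $17\cdot23$, and $c(4)=15517926796875$ is prime to $17$. Take $d=2$ if $p=23$, $d=3$ if $p=17$, and $d=1$ otherwise.
\end{proof}

Next we recall the geometric origin of $\cL$ (see \cite{Dwork}, \cite{Yu}). The family
\[
x_1^5+x_2^5+x_3^5+x_4^5+zx_5^5=x_1x_2x_3x_4x_5
\]
is smooth and projective over $S=\operatorname{Spec}\Z_p[z,1/(zP)]$. Let $V$ be the part of its third de Rham cohomology which is invariant under $\{(\zeta_i)\in\mu_5^5:\prod\zeta_i=1\}$. It has rank four, and it carries the Gauss--Manin connection $\nabla$ and the Hodge filtration. We call a basis $b_0,\dots,b_3$ \emph{adapted} if $\Fil^i$ is spanned by $b_i,\dots,b_3$ for each $i$. We use the following facts.

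\begin{enumerate}
\item The residue form $\eta$ satisfies $\cL\eta=0$, and $\nabla_\vartheta^3\eta,\nabla_\vartheta^2\eta,\nabla_\vartheta\eta,\eta$ is an adapted basis. After the substitution $z=\psi^{-5}$, the family becomes $\sum x_i^5=\psi\prod x_i$, which is smooth wherever $\psi^5\neq5^5$. On this larger base, $\psi^{-1}\eta$ and its first three derivatives in $\psi$ give an adapted basis. (The invariant part of the Jacobian ring in degree $5j$ is spanned by $(\prod x_i)^j$.)

\item The module $V$ is an $F$-crystal. For any lift $\sigma$ of Frobenius, the matrix of the $\sigma$-linear Frobenius $\Phi$ in an adapted basis is
\begin{equation}\label{mazur}
A\cdot\operatorname{diag}(1,p,p^2,p^3),\qquad\text{with $A$ invertible}.
\end{equation}
This is Mazur's theorem \cite{Mazur}, \cite[\S8]{BO}.

\item The $F$-isocrystal $V[1/p]$ on $S_{\F_p}$ is overconvergent \cite{Berthelot} and pure of weight $3$ \cite{KM}.
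\end{enumerate}

We need three general results about $F$-isocrystals on a smooth geometrically connected curve $C$ over a finite field.

\begin{enumerate}
\item[(4)] Convergent unit-root $F$-isocrystals on $C$ are equivalent to continuous $p$-adic representations of $\pi_1(C)$ \cite{Crew}, \cite[\S4.1]{Katz}. In rank one, if $\Phi$ multiplies a basis vector by the unit $\lambda$, then the corresponding character gives the Galois action on the solutions of $Y=\lambda Y^\sigma$ in the completed maximal unramified extension.

\item[(5)] The overconvergent isocrystal underlying a pure overconvergent $F$-isocrystal is semisimple (Abe and Caro \cite[Theorem~4.3.1]{AC}).

\item[(6)] Two irreducible overconvergent $F$-isocrystals with constant slopes are isomorphic if their convergent subobjects of minimal slope are isomorphic (Tsuzuki \cite[Theorem~1.3]{Tsuzuki}; see also D'Addezio \cite[Corollary~1.1.4]{DA}).
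\end{enumerate}

Finally, let $\cO\subset\cO_\cE$ be the $p$-adic completions of $W[z]_{(p)}$ and of $W((q))$, and let $\cE=\cO_\cE[1/p]$. The residue fields are $k(z)$ and $k((q))$. The elements of $\cE$ are series in $q$ with $p$-adically bounded coefficients. Let $L$ be the maximal abelian extension of $k(z)$ inside $k((q))$, and put $G=\Gal(L/k(z))$. Let $\cO_L\subset\cO_\cE$ be the completed unramified extension of $\cO$ with residue field $L$. Then $G$ acts on $\cO_L$, and $\vartheta$ preserves $\cO_L$ and commutes with $G$.

\section{Proof of Theorem \ref{thm1}}

The proof rests on three propositions. The first two control progressions whose modulus is a power of $p$. For a continuous function $\varphi:\Z_p\to\Z_p$, let $\varphi(\theta)$ be the operator $\sum a(n)q^n\mapsto\sum\varphi(n)a(n)q^n$ on $\cO_\cE$.

\begin{proposition}\label{action}
The series $y$ and $w$ lie in $\cO_L$, and $G$ acts on each through a continuous character with values in $\Z_p^\times$. Let $\chi$ be the character for $w$. Then every $\varphi(\theta)$ preserves $\cO_L$, and
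\[
\gamma\circ\varphi(\theta)\circ\gamma^{-1}=\varphi\bigl(\chi(\gamma)^{-1}\theta\bigr)\qquad(\gamma\in G).
\]
\end{proposition}

In particular, if $s$ is a power of $p$ and $f\in L$, then
\begin{equation}\label{orbit}
f_{t,s}\in L\qquad\text{and}\qquad\gamma(f_{t,s})=(\gamma f)_{\chi(\gamma)t,\,s}.
\end{equation}

\begin{proposition}\label{onto}
The character $\chi:G\to\Z_p^\times$ is surjective.
\end{proposition}

The third proposition controls moduli prime to $p$.

\begin{proposition}\label{indep}
The series $q$ and $z(\zeta q^m)$, for $\zeta\in k^\times$ and $m\geq1$ prime to $p$, are algebraically independent over $k$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{action}]
Take $\sigma(z)=z^p$. In $V\otimes\cO_\cE$ define the adapted basis
\[
e_3=\eta/y,\qquad e_2=\nabla_\theta e_3,\qquad e_1=K^{-1}\nabla_\theta e_2,\qquad e_0=\nabla_\theta e_1.
\]
By \eqref{normal} we have $\nabla_\theta e_0=0$. Let $V_j$ be the $\cE$-span of $e_0,\dots,e_{j-1}$. We claim that
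\begin{equation}\label{flag}
\text{the $V_j$ are the only $\nabla$-stable subspaces of $V\otimes\cE$.}
\end{equation}
Suppose that $\sum_{i=j}^rv_ie_i$ is horizontal modulo $V_j$, with $r>j$ and $v_r\neq0$. Then $v_r$ is constant, and $\theta v_{r-1}$ equals $-v_r$ or $-v_rK$. This is impossible, because $\theta v_{r-1}$ has no constant term. So the horizontal vectors modulo $V_j$ are multiples of $e_j$. The quotient by $V_j$ is a successive extension of trivial connections, so each of its nonzero stable subspaces contains a nonzero horizontal vector. The claim follows by induction on $j$.

For $j=1,2,3$ put $\Phi_j=p^{-j(j-1)/2}\wedge^j\Phi$ and $\epsilon_j=e_0\wedge\dots\wedge e_{j-1}$. By \eqref{flag}, $\Phi$ preserves $V_j$. Since $\epsilon_j$ is horizontal, we have $\Phi_j\epsilon_j=C_j\epsilon_j$ for a constant $C_j$.

We compare with the adapted basis over $S$ given by
\[
b_3=\eta,\qquad b_2=\nabla_\vartheta b_3,\qquad b_1=\tfrac15P\,\nabla_\vartheta b_2,\qquad b_0=\nabla_\vartheta b_1.
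\]
Using \eqref{Kdef}, we find that $e_0,e_1,e_2$ are congruent to $yb_0$, $ywb_1$, $(yw)^{-1}b_2$ modulo $\Fil^1,\Fil^2,\Fil^3$ respectively. Call the coefficient of $b_0\wedge\dots\wedge b_{j-1}$ the first coordinate on $\wedge^jV$. The first coordinate of $\epsilon_j$ is then $Y_j$, where
\[
Y_1=y,\qquad Y_2=y^2w,\qquad Y_3=y.
\]
By \eqref{mazur}, the matrix of $\Phi_j$ is integral, its first column is nonzero modulo $p$, and its other columns are divisible by $p$. Its top left entry is the leading $j\times j$ minor $D_j$ of $A$. It follows that $C_j\in W^\times$ and that
\begin{equation}\label{hasse}
D_j\equiv C_jY_j^{1-p}\pmod p.
\end{equation}

On the vectors with first coordinate $1$, consider the map which applies $\Phi_j$ and then divides by the first coordinate. Since $D_j\in\cO^\times$, this map is a $p$-adic contraction. It has a unique fixed point over $\cO$, and also over $\cO_\cE$. Hence the fixed point $\epsilon_j/Y_j$ is defined over $\cO$, and its eigenvalue $C_jY_j/Y_j^\sigma$ lies in $\cO^\times$. As $k$ is algebraically closed, $C_j$ can be absorbed by rescaling $Y_j$ by a constant. Therefore $Y_j\in\cO_L$, and $G$ acts on $Y_j$ through the character $\kappa_j$ of the unit-root line of $(\wedge^jV,\Phi_j)$. This proves the first assertion, with
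\begin{equation}\label{chi}
\chi=\kappa_2\kappa_1^{-2}.
\end{equation}

The derivation $\theta=w^{-1}\vartheta$ now preserves $\cO_L$, and $\gamma\theta\gamma^{-1}=\chi(\gamma)^{-1}\theta$. If $\varphi\in\Q_p[X]$ maps $\Z_p$ into $\Z_p$, then $\varphi(\theta)$ preserves $\cO_L[1/p]\cap\cO_\cE=\cO_L$ and satisfies the stated identity. By Mahler's theorem, every continuous $\varphi$ is a uniform limit of such polynomials.
\end{proof}

By \eqref{hasse}, the reductions $H_1$ of $y^{1-p}$ and $H_2$ of $(y^2w)^{1-p}$ lie in $k(z)$. At points of $S$ where $H_1H_2\neq0$, the slopes of $V$ are $0,1,2,3$. To prove Proposition~\ref{onto} we find a point at which only the two middle slopes change.

\begin{lemma}\label{point}
There is a point $z_0\in S(k)$ at which $H_1$ is nonzero and $H_2$ has a simple zero.
\end{lemma}

\begin{proof}
We first derive a differential identity. Let primes denote $\vartheta$, and put $u=y$, $v=y\log q$, $Y=uv'-u'v=Y_2$ and $Z=u'v''-u''v'$. Then $uZ=u'Y'-u''Y$. By \eqref{selfadj}, the derivative of $(PY')'+QY-2PZ$ is $u\cL v-v\cL u=0$. This expression is a power series which vanishes at $z=0$, so it is zero. Thus
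\begin{equation}\label{lagr}
u\bigl((PY')'+QY\bigr)=2P\bigl(u'Y'-u''Y\bigr).
\end{equation}
Since $\vartheta$ kills $p$-th powers, the pair $(H_1,H_2)$ satisfies \eqref{lagr} in $k(z)$, and $\cL H_1=0$. By Lucas's theorem, $H_1=\sum_{n<p/5}(5n)!\,n!^{-5}z^n$.

We now work on the $\psi$-line. Modulo $p$, the minor $D_j$ describes the $p$-linear map induced by $\Phi_j$ on $\det(V/\Fil^j)$, and this map does not depend on $\sigma$. By fact (1), the first two graded pieces of $V$ are generated by $\psi b_0$ and $\psi^2b_1$ wherever $\psi^5\neq5^5$. So on this locus the first two minors are, up to units,
\[
h_1=\psi^{p-1}H_1(\psi^{-5}),\qquad h_2=\psi^{3(p-1)}H_2(\psi^{-5}).
\]
The function $h_2/h_1^3=(w/y)^{1-p}$ equals $1$ at $\psi=\infty$. By \eqref{yw} we have $w-y=650z+1322250z^2+\cdots$, and no prime $p\geq7$ divides both of these coefficients. So $h_2/h_1^3$ is not constant, and it vanishes at some $\psi_0\in k$. Let $a$ and $b$ be the orders of $h_1$ and $h_2$ at $\psi_0$. Then
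\[
b>3a\geq0.
\]

Suppose first that $\psi_0^5=5^5$. The orders are the same at all five such points. So $h_1$ and $h_2$ are polynomials of degrees $p-1$ and $3(p-1)$, and $a,b<p$. The lowest order terms of $\cL H_1=0$ and of \eqref{lagr} at the simple zero of $P$ give
\[
a(a-1)^2(a-2)\equiv0,\qquad b^2-2ab+2a(a-1)\equiv0\pmod p.
\]
Hence $(a,b)$ is one of $(0,0)$, $(1,0)$, $(1,2)$, $(2,2)$, which contradicts $b>3a$.

So the fiber at $\psi_0$ is smooth. Put $x=\psi-[\psi_0]$, take $\sigma(x)=x^p$, and write $\nabla$ for $\nabla_{d/dx}$. Use the adapted basis $\beta_i=\nabla^{3-i}(\psi^{-1}\eta)$, and write $\nabla\beta_0=\sum r_i\beta_i$. The first two columns of $A$ are $A_0=\Phi\beta_0$ and $A_1=p^{-1}\Phi\beta_1$. From $\nabla\Phi=px^{p-1}\Phi\nabla$ we see that both are horizontal modulo $(p,x^{p-1})$. Thus any nontrivial $k$-linear combination $\sum v_i\beta_i$ of their reductions satisfies
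\begin{equation}\label{jets}
v_{i+1}\equiv-\frac{dv_i}{dx}-r_iv_0\pmod{x^{p-1}}\qquad(i=0,1,2).
\end{equation}
If $x^4$ divided $v_0$, then all the $v_i$ would vanish at $x=0$, contrary to the invertibility of $A$. So the possible $v_0$ span a two-dimensional space, whose nonzero elements have two orders of vanishing $i<j\leq3$. One of these orders is $a$. By \eqref{jets}, $-D_2$ agrees modulo $(p,x^{p-1})$ with the Wronskian of a basis of this space. Since $p-1>4$, we get $b=i+j-1\leq4$.

If $a=1$ then $b\leq3$, and if $a\geq2$ then $b<3a$. Therefore $a=0$ and $b\in\{1,2\}$. Since $h_2/h_1^3$ is a function of $\psi^5$, this forces $\psi_0\neq0$. If $b=2$, then at $z_0=\psi_0^{-5}$ the left side of \eqref{lagr} for $(H_1,H_2)$ is nonzero and the right side vanishes. So $b=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{onto}]
We restrict $\chi$ to the inertia group at the point $z_0$ of Lemma~\ref{point}. We compute over $W[[x]]$ with $\sigma(x)=x^p$, as in the last proof. By \eqref{hasse}, $D_1$ and $D_3$ are units of $W[[x]]$. In particular $\kappa_1$ is unramified at $z_0$, and by \eqref{chi} it suffices to treat $\kappa_2$.

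Order the basis of $\wedge^2V$ so that it begins with $\beta_0\wedge\beta_1$ and $\beta_0\wedge\beta_2$. The matrix of $\Phi_2$ is $B\cdot\operatorname{diag}(1,p,p^2,p^2,p^3,p^4)$, where $B=\wedge^2A$. We have $B_{11}=D_2$, and Sylvester's identity gives
\[
B_{11}B_{22}-B_{12}B_{21}=D_1D_3.
\]
Since $D_2$ has a simple zero modulo $p$, we can write $B_{11}=xU+p\alpha$ with $U\in W[[x]]^\times$ and $\alpha\in W$. It follows that $B_{12}$ and $B_{21}$ are units.

Over the $p$-adic completion of $W((x))$, let $(1,\xi,\dots)$ span the unit-root line, and let $\lambda$ be its eigenvalue. Then $\xi\equiv B_{21}/B_{11}\pmod p$ and $\lambda\equiv B_{11}+pB_{12}\xi^\sigma\pmod{p^2}$. Hence
\[
\lambda=U\cdot x\cdot(1+p\rho),\qquad\rho\equiv\frac{\alpha}{xU}+\frac{B_{12}B_{21}^p}{(xU)^{p+1}}\pmod p.
\]
The character attached to $\lambda$ by fact (4) is the product of the characters attached to these three factors. The first is trivial. The second is given by the action on $x^{1/(1-p)}$, so its image is $\mu_{p-1}$. The third has values in $1+p\Z_p$, and modulo $p^2$ it is the character of the equation $X-X^p=\rho$ over $k((x))$. This is nontrivial, because $\rho$ has a pole of order $p+1$, which is prime to $p$. So $\kappa_2$ maps inertia onto $(\Z/p^2\Z)^\times$, and therefore onto $\Z_p^\times$.
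\end{proof}

We prove Proposition~\ref{indep} by means of two lemmas. Given distinct pairs $(\zeta_i,m_i)$, $i\geq1$, as in the proposition, let $z_i$ and $L_i$ be the images of $z$ and $L$ under $q\mapsto\zeta_iq^{m_i}$. Let $\chi_i$ be the character of $\Gal(L_i/k(z_i))$ which corresponds to $\chi$. To include $q$ in the family, we now use the index $0$ for $z_0=q$, $L_0=k(q)$, $m_0=1$ and $\chi_0=1$.

\begin{lemma}\label{ax}
Any minimal algebraically dependent subfamily of the $z_i$ is a pair $\{z_i,z_j\}$ with $i,j\neq0$, and for this pair $\chi_i=\chi_j$ on $\Gal(L_iL_j/k(z_i,z_j))$.
\end{lemma}

\begin{proof}
Let $I$ index the subfamily. Let $F=k(z_i:i\in I)$, and let $E\subset k((q))$ be the compositum of the $L_i$ for $i\in I$. Then $E/F$ is Galois, so
\begin{equation}\label{dim}
\dim_E\Omega^1_{E/k}=\operatorname{trdeg}_kF<|I|.
\end{equation}
Throughout, $s$ denotes a power of $p$. The $\Z_p$-module $\widehat E=\varprojlim E^\times/E^{\times s}$, written additively, is torsion-free and $p$-adically separated. The map $d\log$ embeds $\widehat E/p\widehat E$ in $\Omega^1_{E/k}$.

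Let $u_s$ be the sum of the terms of $z(q)$ with exponent $1$ modulo $s$. By \eqref{orbit}, $u_s\in L\cap q\,k((q^s))^\times$. Since $z$ is a $p$-basis of both $L$ and $k((q))$, we have $L\cap k((q^s))=L^s$. So the $u_s$ define an element of $\varprojlim L^\times/L^{\times s}$, and by \eqref{orbit} the group $G$ acts on it through $\chi$. Let $\xi_i\in\widehat E$ be its image under $q\mapsto\zeta_iq^{m_i}$, and if $0\in I$ let $\xi_0$ be the class of $q$. Then
\begin{equation}\label{eigen}
\gamma\xi_i=\chi_i(\gamma)\xi_i\qquad(\gamma\in\Gal(E/F)).
\end{equation}
Each $\xi_i$ is nonzero, since its $q$-adic valuation is $m_i$.

We claim that the $\xi_i$, $i\in I$, are linearly dependent over $\Z_p$. Suppose not, and let $M$ be the saturation of their span in $\widehat E$. As $M$ is $p$-adically separated, it is free of rank $|I|$. So $d\log M$ is an $\F_p$-space of dimension $|I|$.

Consider the ring homomorphism
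\[
\Delta:f(q)\mapsto f\bigl(q(1+T)\bigr)=\sum_{n\geq0}\binom{\theta}{n}f\cdot T^n.
\]
By Proposition~\ref{action} it maps $E$ to $E[[T]]$, and its fixed elements are the constants. Extend it to a map $\Omega^1_{E/k}\to\Omega^1_{E/k}[[T]]$ by $\Delta(f\,dh)=\Delta f\cdot d(\Delta h)$, where $d$ acts on coefficients.

Let $\xi\in M$, and choose $e$ so that $p^e\xi$ is in the span of the $\xi_i$. If $v\in E^\times$ represents $\xi$ modulo $p^es$-th powers, then $v\in q^nk((q^s))^\times$ for some integer $n$. So $\Delta v/v\equiv(1+T)^n\pmod{T^s}$, and hence $\Delta(d\log\xi)\equiv d\log\xi\pmod{T^s}$. As $s$ is arbitrary, $\Delta$ fixes $d\log\xi$.

By \eqref{dim}, an $\F_p$-basis $\omega_1,\omega_2,\dots$ of $d\log M$ satisfies a relation $\sum f_r\omega_r=0$ with $f_r\in E$. Choose one with as few terms as possible and with one coefficient equal to $1$. Applying $\Delta$ and using minimality, we find that $\Delta f_r=f_r$, so $f_r\in k$. The Cartier operator fixes each $\omega_r$, so $\sum f_r^{1/p}\omega_r=0$. Minimality now gives $f_r\in\F_p$, a contradiction. This proves the claim.

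Take a $\Z_p$-linear relation among the $\xi_i$ with as few terms as possible. It involves at least two indices $i$ and $j$, and \eqref{eigen} shows that $\chi_i=\chi_j$ on $\Gal(E/F)$. Since $F$ is finitely generated, the image of $\Gal(E/F)$ in $\Gal(L_iL_j/k(z_i,z_j))$ is open. So $\chi_i/\chi_j$ has finite order on the latter group.

By Proposition~\ref{onto}, this excludes $i=0$ and $j=0$. If $z_i$ and $z_j$ were algebraically independent, then $L_i$ and $L_j$ would be linearly disjoint over $k$. The group would then be the product of the two Galois groups, and $\chi_i/\chi_j$ would be surjective. So $z_i$ and $z_j$ are dependent, and $I=\{i,j\}$ by minimality.
\end{proof}

\begin{lemma}\label{pair}
There is no pair with the properties described in Lemma~\ref{ax}.
\end{lemma}

\begin{proof}
Suppose that $\{z_1,z_2\}$ is such a pair. Let $\F$ be a finite field containing $\zeta_1$ and $\zeta_2$. Let $C$ be a smooth curve over $\F$ with function field $\F(z_1,z_2)\subset\F((q))$. We shrink $C$ so that $z_1$ and $z_2$ map it into the part of $S_{\F_p}$ where $H_1H_2\neq0$. The pullbacks $\cV_i=z_i^*V[1/p]$ are pure overconvergent $F$-isocrystals with slopes $0,1,2,3$.

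Restriction along $\operatorname{Spec}k((q))\to C$ turns $\cV_i$ into a module with connection over $\cE$. It may be computed with any lift of the map $z_i$, and we use $z\mapsto z([\zeta_i]q^{m_i})$. With $K_i=K([\zeta_i]q^{m_i})$, we obtain a basis $e_0^{(i)},\dots,e_3^{(i)}$ in which $\nabla_\theta$ acts by
\[
e_3^{(i)}\mapsto m_ie_2^{(i)},\qquad e_2^{(i)}\mapsto m_iK_ie_1^{(i)},\qquad e_1^{(i)}\mapsto m_ie_0^{(i)},\qquad e_0^{(i)}\mapsto0.
\]
The proof of \eqref{flag} applies to this module. So its slope filtration is the standard flag, and it is indecomposable. By fact (5), $\cV_i$ is irreducible.

In a Tannakian category of characteristic zero, tensor constructions on semisimple objects are semisimple. This applies to
\[
\cM=\wedge^2\cV_1\otimes\Sym^2\cV_2,\qquad\cM'=\wedge^2\cV_2\otimes\Sym^2\cV_1.
\]
In each of these, the subobject of minimal slope has rank one and slope $1$. By \eqref{chi}, the ratio of the two corresponding characters of the geometric fundamental group is $\chi_1/\chi_2=1$. By fact (4), the two subobjects become isomorphic after we twist $\cM'$ by a constant unit-root object of rank one. This twist changes neither the connection nor the slopes.

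We apply fact (6) to the irreducible summands which contain these subobjects, and extend by zero on the other summands. This gives a morphism $\phi:\cM\to\cM'$ which is nonzero on the part of slope $1$.

Over $\cE$, the part of $\cM$ with slopes at most $2$ has the basis
\begin{align*}
g_0&=(e_0^{(1)}\wedge e_1^{(1)})\otimes e_0^{(2)}e_0^{(2)},\\
g_1&=(e_0^{(1)}\wedge e_2^{(1)})\otimes e_0^{(2)}e_0^{(2)},\\
g_2&=(e_0^{(1)}\wedge e_1^{(1)})\otimes e_0^{(2)}e_1^{(2)},
\end{align*}
and $g_0$ spans the part of slope $1$. We have $\nabla_\theta g_0=0$, $\nabla_\theta g_1=m_1K_1g_0$ and $\nabla_\theta g_2=m_2g_0$. Define $g_0',g_1',g_2'$ for $\cM'$ by exchanging the indices $1$ and $2$.

Then $\phi g_0=\mu g_0'$ for a constant $\mu\neq0$, and $\phi g_1=fg_0'+\alpha g_1'+\beta g_2'$ with $f,\alpha,\beta\in\cE$. Since $\phi$ is horizontal, $\alpha$ and $\beta$ are constant and
\begin{equation}\label{KK}
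\mu m_1K_1=\theta f+\alpha m_2K_2+\beta m_1.
\end{equation}

For a positive integer $d$, the limit $\tilde c(d)=\lim_jc(p^jd)$ exists in $\Z_p$ and is congruent to $c(d)$ modulo $p$, by \eqref{cpd}. Compare the coefficients of $q^{n|\F|^j}$ in \eqref{KK} and let $j\to\infty$. The contribution of $\theta f$ tends to zero, because $f$ has bounded coefficients. So for all $n\geq1$ we have
\[
\mu m_1[\zeta_1]^{n/m_1}\tilde c(n/m_1)=\alpha m_2[\zeta_2]^{n/m_2}\tilde c(n/m_2),
\]
where a side is read as zero if its argument is not an integer.

By Lemma~\ref{consec}, $\tilde c$ is nonzero at two consecutive integers. Taking the least $n$ for which the two sides are nonzero, we get $m_1=m_2$. Then $(\zeta_1/\zeta_2)^d$ has the same value for all $d$ with $\tilde c(d)\neq0$, so $\zeta_1=\zeta_2$. This contradicts the assumption that the pairs are distinct.
\end{proof}

Proposition~\ref{indep} follows from Lemmas~\ref{ax} and~\ref{pair}. We now combine the three propositions.

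\begin{lemma}\label{key}
Suppose that $h\in L$ does not lie in $k((q^p))$, and that $\gamma h\in\F_p^\times h$ for all $\gamma\in G$. If $p\nmid(m,t)$, then $h_{t,m}$ is transcendental over $k(q)$.
\end{lemma}

\begin{proof}
Write $m=m's$, where $s$ is a power of $p$ and $p\nmid m'$. Put $f=h_{t,s}\in L$. We first show that $f$ is not constant. This is clear if $s=1$. If $s>1$, then $p\nmid t$, so a constant $f$ is zero. By \eqref{orbit} and Proposition~\ref{onto} we would then have $h_{r,s}=0$ for every $r$ prime to $p$, so that $h\in k((q^p))$.

It follows that $z(q)$ is algebraic over $k(f)$. Now
\[
h_{t,m}=\frac1{m'}\sum_{\zeta^{m'}=1}\zeta^{-t}f(\zeta q),
\]
and $f(\zeta q)$ is algebraic over $k(z(\zeta q))$. If $h_{t,m}$ were algebraic over $k(q)$, then $z(q)$ would be algebraic over the field generated by $q$ and the $z(\zeta q)$ with $\zeta\neq1$. This contradicts Proposition~\ref{indep}.
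\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
If $p$ divides both $m$ and $t$, then by \eqref{cpd} the series is unchanged modulo $p$ when we replace $(m,t)$ by $(m/p,t/p)$. So we may assume that $p\nmid(m,t)$. By \eqref{Kdef} and Proposition~\ref{action}, the reduction of $K$ lies in $L$, and $G$ acts on it by scalars in $\F_p^\times$. By Lemma~\ref{consec} it does not lie in $k((q^p))$. Lemma~\ref{key} shows that
\[
K_{t,m}=q^t\sum c(mn+t)q^{mn}
\]
is transcendental over $k(q)$ modulo $p$, and the theorem follows.
\end{proof}

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}

We begin with the general statement.

\begin{proof}[Proof of Theorem~\ref{thm3}]
By Proposition~\ref{action}, the generators of $\cR$ lie in $\cO_L$ and are fixed by $G$. So $f\in\cO_L[1/p]$, and $G$ acts on $f$ through a character with values in $\Z_p^\times$. In particular the $a(n)$ are $p$-adically bounded, and $v$ is finite.

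Let $\varphi$ be the characteristic function of $\Z_p^\times$. By Proposition~\ref{action}, $\varphi(\theta)$ commutes with $G$. Therefore
\[
p^{-v}\varphi(\theta)f=p^{-v}\sum_{p\nmid n}a(n)q^n
\]
lies in $\cO_L[1/p]\cap\cO_\cE=\cO_L$, and $G$ acts on it through the same character. Its reduction is nonzero and is supported on exponents prime to $p$. The theorem follows from Lemma~\ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The $2875$ lines on a general quintic are rigid, and the multiple cover formula of Faber and Pandharipande \cite{FP} gives
\[
N_{g,1}=2875\,\frac{|B_{2g}|}{2g\,(2g-2)!}\neq0\qquad(g\geq1),
\]
where $B_{2g}$ is the Bernoulli number.

For $g\geq2$, Chang, Guo and Li \cite{CGL} proved the polynomiality conjectured by Yamaguchi and Yau \cite{YY}. Their theorem implies that
\[
\sum_{d\geq0}N_{g,d}\,q^d\in y^{2g-2}\cR.
\]
So Theorem~\ref{thm3} applies directly.

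For $g=1$, Zinger \cite{Zinger} proved that
\begin{equation}\label{zinger}
\sum_{d\geq1}N_{1,d}\,q^d=\frac{25}{12}\log\frac qz-\log\left(y^{31/3}\,(1-5^5z)^{1/12}\,w^{1/2}\right).
\end{equation}
Applying $\theta=w^{-1}\vartheta$, we obtain
\[
-\frac{25}{12}+\sum_{d\geq1}dN_{1,d}\,q^d\in w^{-1}\cR.
\]
Theorem~\ref{thm3} then gives the assertion with $dN_{1,d}$ in place of $N_{1,d}$. The assertion for $N_{1,d}$ follows, since $\theta$ preserves the series in $\F_p((q))$ which are algebraic over $\F_p(q)$.
\end{proof}

\section{Proof of Corollary \ref{cor}}

Let $\mu$ be the M\"obius function, and define
\[
J(q)=\sum_{j\mid m}\mu(j)K(q^j).
\]
If $d$ is a positive multiple of $m$, then by \eqref{mirror} the coefficient of $q^d$ in $J$ is
\[
\sum_{j\mid m}\mu(j)c(d/j)=\sum_{\substack{e\mid d\\(d/e,\,m)=1}}e^3n_e.
\]
Every $e$ in this sum is a multiple of $m$. Hence
\[
J_{0,m}=J(0)+\sum_{m\mid e}e^3n_e\sum_{\substack{r\geq1\\(r,m)=1}}q^{er}.
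\]
Suppose that $p\mid en_e$ for all but finitely many multiples $e$ of $m$. Then $J_{0,m}$ is a rational function of $q$ modulo $p$. On the other hand, in $k((q))$ we have
\[
J_{0,m}=\frac1m\sum_{\zeta^m=1}\ \sum_{j\mid m}\mu(j)K(\zeta^jq^j),
\]
and the argument $\zeta^jq^j$ equals $q$ only for $\zeta=1$ and $j=1$. So $K(q)$ is algebraic over the field generated by $q$ and the series $z(\zeta q^j)$ with $\zeta^m=1$, $j\mid m$ and $(\zeta,j)\neq(1,1)$. Since $K$ is a nonconstant element of $L$, the same is true of $z(q)$. This contradicts Proposition~\ref{indep}.\qed

\end{document}
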